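# Distributed Integral Action in Nonlinear Networks: Heterogeneous Agents, Exact Gain Bounds and Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much distributed integral action a nonlinear second-order network tolerates. Andreasson, Dimarogonas, Sandberg and Johansson proved the bound $a<b\gamma$ for identical linear agents with uniform gains. We prove that it holds globally for different agents and gains, velocity-dependent inertia, nonlinear integrators, and forces that are merely monotone in position and velocity. The forces may be discontinuous, no equilibrium needs to exist, and the limit velocity is given explicitly. We derive necessary and sufficient conditions on the integral gain in three settings. We also show that the exact gain condition recently found for a single plant with nonaffine input does not extend to networks: for such agents, every choice of gains fails on some graph.

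## I. Introduction

### A. General motivation

Integral action lets a group of agents agree in spite of unknown constant loads, but too much of it causes oscillations. Andreasson et al. [1] located the boundary for agents $\dot x_i=v_i$, $\dot v_i=d_i+u_i$ with the proportional-integral (PI) controller

$$u_i=-\sum_{j\in\mathcal N_i}\Big(b(x_i-x_j)+a\int_0^t(x_i-x_j)\,ds\Big)-\gamma v_i-\delta\big(x_i-x_i(0)\big).\tag{1}$$

By [1, Theorem 7], consensus is reached on any connected undirected graph if $a<b\gamma$, and this is necessary when $\delta=0$. The proof splits the network into Laplacian modes, so it needs linear, identical agents and uniform gains. Physical agents differ in mass, rub against the ground and carry saturating sensors. We ask which of these effects the bound survives.

### B. Related work

PI consensus for single integrators was studied in [2]. Sufficient conditions for heterogeneous linear agents are given in [3], [4], and for higher-order nonlinear agents in [5].

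Exact conditions for nonlinear plants are known for setpoint regulation by PID control. Zhao and Guo [6] treat scalar plants that are affine in the velocity, and Bisoffi et al. [7] treat one mass with Coulomb friction. Zhao [8] finds the exact region for multivariable plants with norm-bounded state Jacobians.

The closest work is by Zhao, Zhu and Guo [9]. For a scalar $C^1$ plant $\ddot x=\phi(x,\dot x,u)$ with one-sided derivative bounds, they show that the Routh–Hurwitz condition of one linear plant is exact. They extend this to multivariable $C^1$ plants with a constant input matrix and symmetric Jacobians.

Our change of variables is that of their normal form [9, Lemma 3.2]. For smooth, strongly monotone forces, our Lemma 2 is essentially their storage inequality. The case of Theorem 1 with smooth forces, constant masses, linear integrators and $Q\succ0$ should therefore be regarded as an adaptation of their argument. That argument uses an equilibrium, positive definite stiffness and a proper Lyapunov function, none of which need exist in a network with relative position measurements.

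We also use two classical ideas: multipliers for monotone functions of one variable [10], and the addition of node and edge storage functions [11].

### C. Main contributions

First, we prove global consensus for heterogeneous nonlinear networks and identify the limit (Theorem 1). The main tool is a passivity inequality for arbitrary monotone functions of two variables, obtained by decomposing them into level sets.

Second, we find the exact bound on the integral gain, on every connected graph, for uniform slope bounds, for nonuniform gains, and for each individual damping law (Theorems 3–5).

Third, we construct periodic solutions showing that the nonaffine theorem of [9] has no counterpart for (1), even with two agents (Theorem 6).

### D. Outline

Section II presents two examples and Section III the model. Section IV proves convergence, and Section V establishes the limits on the gain. Section VI returns to the examples, and Section VII concludes.

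## II. Motivating applications

### A. Mobile robots with friction

Robots with different masses, viscous damping, air drag and dry friction obey

$$m_i\dot v_i=d_i-\gamma_iv_i-k_iv_i|v_i|-\kappa_i\operatorname{sgn}v_i+u_i,\tag{2}$$

with $m_i,\gamma_i,k_i>0$ and $\kappa_i\ge0$. If distances are measured through a characteristic $\varphi$, such as $\tanh$, the PI coupling becomes

$$u_i=-\sum_{j\in\mathcal N_i}\Big(b\,\varphi(x_i-x_j)+a\int_0^t\varphi(x_i-x_j)\,ds\Big).\tag{3}$$

We want gains that work for all loads, initial states and graphs.

### B. Power-controlled satellites

In the satellite model of [1], the acceleration is the commanded power divided by $|v_i|+c$, where $c>0$. Adding a bias and a velocity feedback gives

$$(|v_i|+c)\dot v_i=d_i-\gamma\big(cv_i+\tfrac12v_i|v_i|\big)+u_i.\tag{4}$$

This nonlinear gain is treated in [1] under static feedback only. We combine it with (3).

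## III. Problem formulation

### A. Notation

The graph is undirected and connected, with $n\ge2$ vertices. Fix an orientation, with incidence matrix $\mathcal B$. For edge weights $\beta_e$, put $\mathcal L_\beta=\mathcal B\operatorname{diag}(\beta_e)\mathcal B^T$. The largest eigenvalue of $\mathcal L=\mathcal B\mathcal B^T$ is $\lambda_n$, and $\mathbf 1$ is the vector of ones. The relative states are $y=\mathcal B^Tx$ and $w=\mathcal B^Tv$.

A function $G:\mathbb R^2\to\mathbb R$ is *monotone* if it is nondecreasing in each argument. It has *slopes at least* $(p,q)$ if $G(y,w)-py-qw$ is monotone. If $G$ is the sum of a continuous and a monotone function, we write

$$G^\pm(y,w)=\lim_{\varepsilon\downarrow0}G(y\pm\varepsilon,w\pm\varepsilon),\qquad [G]=[G^-,G^+].$$

### B. System model

The agents and the controller are

$$\dot x_i=v_i,\qquad m_i(v_i)\dot v_i=d_i-f_i(x_i,v_i)-\sum_e\mathcal B_{ie}\Big(b_e(y_e,w_e)+\int_0^ta_e(y_e)\,ds\Big),\tag{5}$$

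where the $d_i$ are unknown constants. The function $f_i$ collects physical forces and local feedback.

**Assumption 1.** Each $m_i$ is continuous and $m_i\ge\underline m>0$. Each $f_i$ and $b_e$ is the sum of a continuous and a monotone function.

**Assumption 2.** Each $a_e$ is continuous and $sa_e(s)\ge0$. On the edges of some spanning tree, $sa_e(s)>0$ for $s\ne0$, and $\int_0^sa_e\to\infty$ as $|s|\to\infty$.

Let $P_i(v)=\int_0^vm_i$ be the momentum, and let $\mathbf a(y)$ have entries $a_e(y_e)$. A *solution* of (5) is a locally absolutely continuous $(x,v,z)$ with $z(0)=0$ such that, almost everywhere,

$$\dot x=v,\qquad \tfrac{d}{dt}P(v)=d-\mathbf f-\mathcal B\mathbf b-z,\qquad\dot z=\mathcal B\mathbf a(y),\tag{6}$$

for measurable $\mathbf f_i(t)\in[f_i](x_i,v_i)$ and $\mathbf b_e(t)\in[b_e](y_e,w_e)$. For continuous forces this is the classical notion.

The inclusion is upper semicontinuous with nonempty compact convex values. Hence solutions exist locally and can be continued while they stay bounded [12, §7]. We do not assume uniqueness, and our results cover all maximal solutions.

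### C. Objective

The network *reaches consensus* if, for every $d$ and every initial condition, all solutions exist on $[0,\infty)$, $x_i-x_j\to0$ for all $i,j$, and the velocities have a common finite limit. We seek exact conditions for this property, and the value of the limit.

## IV. Distributed control with nonlinear integral action

The following assumption replaces $a<b\gamma$. In the setting of (1), $\alpha$ is a number between $a/b$ and $\gamma$.

**Assumption 3.** For some $\alpha>0$, the function $f_i(x,v)-\alpha P_i(v)$ has slopes at least $(\delta_i,r_i)$, and $b_e(y,w)-a_e(y)/\alpha$ has slopes at least $(\beta_e,c_e)$. These real numbers satisfy

$$Q:=\operatorname{diag}(\delta_i)+\mathcal L_\beta\succeq0,\qquad R:=\operatorname{diag}(r_i)+\mathcal L_c\succeq0.$$

Moreover, one of the following holds:

1. $R\succ0$.
2. For some continuous, strictly increasing $\mu$, every $f_i(x,v)-\alpha P_i(v)-\mu(v)$ still has slopes at least $(\delta_i,r_i)$.

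**Remark 1.** For $C^1$ data, Assumption 3 holds on every graph if, for some $\alpha,\varepsilon>0$,

$$\partial_xf_i\ge0,\qquad\partial_vf_i\ge\alpha m_i+\varepsilon,\qquad\partial_wb_e\ge0,\qquad a_e'\le\alpha\,\partial_yb_e.$$

The matrix form also allows unstable agents to be compensated by their neighbors.

Under Assumption 3, $f_i$ has slopes at least $(\delta_i,\gamma_i)$, where $\gamma_i=r_i+\alpha\underline m$. Furthermore,

$$\bar\delta:=\sum_i\delta_i=\mathbf 1^TQ\mathbf 1\ge0,\qquad\bar\gamma:=\sum_i\gamma_i=\mathbf 1^TR\mathbf 1+n\alpha\underline m>0.$$

Define

$$\Phi(s,w)=\sum_i\big(f_i(s,w)-d_i\big),\qquad\nu(s)=\sup\{w:\Phi(s,w)\le0\}.$$

Then $\nu$ is finite and nonincreasing. It is the velocity at which the total force vanishes when all agents are at $s$. Put $x^-=\sup\{s:\nu(s)>0\}$ and $x^+=\inf\{s:\nu(s)<0\}$, with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.

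**Theorem 1.** *Under Assumptions 1–3, the network (5) reaches consensus and the integral forces $z$ are bounded. For every $i$,*

$$v_i(t)\to v^*=\max\{\nu(+\infty),0\}+\min\{\nu(-\infty),0\},$$

$$x^-\le\liminf_{t\to\infty}x_i(t)\le\limsup_{t\to\infty}x_i(t)\le x^+.$$

*Proof.* An energy estimate bounds the velocities and relative positions. The positions themselves may be unbounded, so we replace the invariance principle by a proof that the velocities vary more and more slowly.

Alternative 1 of Assumption 3 reduces to alternative 2: lower each $r_i$ by a small $\varepsilon$ and take $\mu(v)=\varepsilon v$. We may also assume $\mu(0)=0$. Fix a solution. Below, $C$ denotes constants independent of time.

*Step 1: energy.* Put

$$g=\mathbf f+\mathcal B\mathbf b-\alpha P(v)-\tfrac1\alpha\mathcal B\mathbf a(y),\qquad p=d-z-\alpha P(v).$$

Then (6) gives

$$\tfrac{d}{dt}P(v)=p-g-\tfrac1\alpha\mathcal B\mathbf a(y),\qquad\dot p=\alpha(g-p).\tag{7}$$

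By Assumption 3, $g=\sum_kq_kg_k$ is a finite sum with constant vectors $q_k$, monotone functions $G_k$, and $g_k(t)\in[G_k](q_k^Tx,q_k^Tv)$. The terms are:

- for each $i$, the $i$th unit vector, once with $G=\mu(v)$ and once with $G=f_i(x,v)-\alpha P_i(v)-\mu(v)-\delta_ix-r_iv$;
- for each $e$, the $e$th column of $\mathcal B$, with $G=b_e(y,w)-a_e(y)/\alpha-\beta_ey-c_ew$;
- the columns of $Q^{1/2}$ with $G(y,w)=y$, and those of $R^{1/2}$ with $G(y,w)=w$.

Each term is handled by the next lemma.

**Lemma 2.** *Let $G$ be monotone, $\alpha>0$, and $y\in C^1([0,T];\mathbb R)$. Let $g(t)\in[G](y(t),\dot y(t))$ be measurable. If $\dot\eta=\alpha(g-\eta)$ and $\eta(0)=G(y(0),0)$, then*

$$\int_0^T\dot y\,(g-\eta)\,dt\ge0.$$

The proof is in the Appendix.

Let $\eta_k$ be the function that the lemma associates with $g_k$, so that

$$W_k(t):=\int_0^tq_k^Tv\,(g_k-\eta_k)\,ds\ge0.$$

By (7), $p=\sum_kq_k\eta_k+e^{-\alpha t}p_0$ for a constant vector $p_0$. The function

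$$E=\sum_i\int_0^{v_i}s\,m_i(s)\,ds+\frac1\alpha\sum_e\int_0^{y_e}a_e(s)\,ds$$

satisfies $E\ge\underline m\|v\|^2/2$ and $\dot E=v^T(p-g)$. Therefore

$$E(t)+\sum_kW_k(t)=E(0)+\int_0^te^{-\alpha s}p_0^Tv\,ds\le E(0)+\frac{\|p_0\|}{\alpha}\max_{[0,t]}\|v\|.$$

It follows that $\|v\|\le V$ for some constant $V\ge1$, and then that $E$ and all $W_k$ are bounded. By Assumption 2, all differences $x_i-x_j$ are bounded. Hence $\mathbf b$ and $\dot z$ are bounded, and the solution exists on $[0,\infty)$.

*Step 2: $z$ is bounded.* Put $\xi=x_1$ and $\pi=\sum_iP_i(v_i)$. Then $\pi$ is bounded, and summing (6) gives

$$\dot\pi=\sum_i(d_i-\mathbf f_i).\tag{8}$$

Let $\tilde f_i=\mathbf f_i-\delta_i\xi$. Since $x_i-\xi$ and $v_i$ are bounded, the slope bounds give $\tilde f_i\ge-C$ when $\xi\ge-V$, and $\tilde f_i\le C$ when $\xi\le V$. Let $\chi$ be an odd, nondecreasing $C^1$ function with $\chi(s)=1$ for $s\ge1$. Then

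$$\sum_i|\tilde f_i|+\bar\delta|\xi|\le\chi(\xi)\sum_i\mathbf f_i+C.$$

By (8), the integral of the right side over $[t,t+1]$ is at most

$$C-\big[\chi(\xi)\pi\big]_t^{t+1}+\int_t^{t+1}\chi'(\xi)\,\dot\xi\,\pi\,ds,$$

which is bounded in $t$.

If $\bar\delta>0$, this bounds $\xi$, because $|\dot\xi|\le V$. If $\bar\delta=0$, then $Q\succeq0$ forces $Q\mathbf 1=0$, so every $\delta_i$ is zero. In both cases $\delta_i\xi$ is bounded and $\int_t^{t+1}\|\mathbf f\|\,ds\le C$. Integrating (6) now bounds $\int_t^{t+1}z\,ds$. Since $\dot z$ is bounded, so is $z$.

*Step 3: the velocities vary slowly.* Consider the term $G_k=\mu(v)$ of agent $i$. The function $\eta_k$ is Lipschitz and stays in $\mu([-V,V])$. Hence $\tilde v_i=\mu^{-1}(\eta_k)$ is uniformly continuous, and

$$W_k(t)=\int_0^t(v_i-\tilde v_i)\big(\mu(v_i)-\mu(\tilde v_i)\big)\,ds+\frac1\alpha\int_0^{\eta_k(t)}\mu^{-1}(s)\,ds.$$

Both terms are nonnegative, $W_k$ is bounded, and $\mu$ is strictly increasing. So for each $\varepsilon>0$, the set $A_\varepsilon=\{t:|v_i-\tilde v_i|\ge\varepsilon\}$ has finite measure.

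Fix $t\ge1$. Throughout $[t-1,t+1]$ we have $\xi\ge-V$ or $\xi\le V$, according to the sign of $\xi(t)$. By Step 2 and (6), either $\dot v_i\le C$ almost everywhere on this interval, or $\dot v_i\ge-C$ almost everywhere on it.

Thus, if $|v_i(t)-\tilde v_i(t)|\ge2\varepsilon$, then $A_\varepsilon$ contains $[t-h,t]$ or $[t,t+h]$, with $h>0$ independent of $t$. For example, when the difference is positive and $\dot v_i\le C$, use $v_i(t-s)\ge v_i(t)-Cs$. A set of finite measure cannot contain such intervals for arbitrarily large $t$, so $v_i-\tilde v_i\to0$.

Consequently $\dot\eta_k\to0$. Uniform continuity of $\mu^{-1}$ then gives

$$\sup_{0\le s\le T}\|v(t+s)-v(t)\|\to0\quad\text{as }t\to\infty,\text{ for every }T.\tag{9}$$

*Step 4: agreement.* By (9), $y(t+T)-y(t)=Tw(t)+o(1)$. Since $y$ is bounded and $T$ is arbitrary, $w\to0$. Continuity of $\mathbf a$ now gives

$$z(t+T)-z(t)=T\mathcal B\mathbf a(y(t))+o(1).$$

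Since $z$ is bounded, $\mathcal B\mathbf a(y)\to0$. Hence

$$\sum_ey_ea_e(y_e)=(x-\xi\mathbf 1)^T\mathcal B\mathbf a(y)\to0.$$

By Assumption 2, $y_e\to0$ on a spanning tree. So $x_i-x_j\to0$ for all $i,j$.

*Step 5: the limit.* Fix $\varepsilon>0$ and put $h=\varepsilon/(2V)$. For large $t$ and $s\in[t,t+h]$, we have $x_i(s)>\xi(t)-\varepsilon$ and $v_i(s)>\dot\xi(t)-\varepsilon$. The slope bounds, (8), (9) and Step 4 give

$$-\dot\pi(s)\ge\Phi\big(\xi(t)-\varepsilon,\dot\xi(t)-\varepsilon\big)+\bar\delta\big(\xi(s)-\xi(t)+\varepsilon\big)+\bar\gamma\varepsilon-o(1).$$

The term containing $\bar\delta$ is nonnegative, and the mean of $\dot\pi$ over $[t,t+h]$ tends to zero by (9). So $\Phi(\xi-\varepsilon,\dot\xi-\varepsilon)<0$ for large $t$. Symmetrically, $\Phi(\xi+\varepsilon,\dot\xi+\varepsilon)>0$. Therefore

$$\nu(\xi+\varepsilon)-\varepsilon\le\dot\xi\le\nu(\xi-\varepsilon)+\varepsilon\quad\text{for all large }t.\tag{10}$$

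Let $s<s'<x^-$ and choose $\varepsilon<\min\{s'-s,\nu(s')/2\}$. By (10), for large $t$ we have $\dot\xi\ge\nu(s')/2>0$ whenever $\xi\le s$. Hence $\liminf\xi\ge x^-$. In the same way, $\limsup\xi\le x^+$.

If $\nu>0$ everywhere, then $\xi\to+\infty$, and (10) gives $\dot\xi\to\nu(+\infty)=v^*$. The case $\nu<0$ everywhere is symmetric.

Otherwise $x^-<+\infty$, $x^+>-\infty$ and $v^*=0$. Suppose that $\dot\xi(t_j)\ge2\varepsilon$ along a sequence $t_j\to\infty$. By (9), $\xi(t_j+1)\ge\xi(t_j)+2\varepsilon-o(1)$, so $\xi(t_j+1)-\varepsilon>x^-$ for large $j$. Then (10) gives $\dot\xi(t_j+1)\le\varepsilon$, contradicting (9). Negative velocities are excluded likewise, so $\dot\xi\to0$. ∎

**Remark 2.** For (1), take $m_i=1$ and $f_i=\gamma v+\delta(x-x_i(0))$. If $\delta>0$, then

$$x^-=x^+=\frac1n\sum_i\Big(x_i(0)+\frac{d_i}{\delta}\Big).$$

If $\delta=0$, then $v^*=\sum_id_i/(n\gamma)$. When this vanishes, the invariant $\sum_i(v_i+\gamma x_i)$ fixes the final position.

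**Remark 3.** For two agents with $m_i=2$, $f_i=2\gamma v$ and $a_e(y)=ay$, the relative position obeys

$$\ddot y+G(y,\dot y)+a\int_0^ty\,ds=\text{const},\qquad G=b_e+\gamma w.$$

So $y,\dot y\to0$ whenever $G$ has slopes at least $(b,\gamma)$, with $b,\gamma>0$ and $0<a<b\gamma$. This contains the convergence statements of both [7] and [9, Corollary 2.5].

## V. Exact bounds on the integral gain

We use the following observation repeatedly. If $x(t)$ solves the time derivative of the force equation in (5), then it solves (5) for a suitable constant $d$.

### A. Uniform slope bounds

**Theorem 3.** *Fix the graph and numbers $m,a,b,\gamma>0$, $\delta\ge0$. Consider all networks satisfying Assumptions 1 and 2 in which*

- *$m_i\le m$, and $f_i$ has slopes at least $(\delta,\gamma)$;*
- *$b_e$ has slopes at least $(b,0)$, and $as-a_e(s)$ is nondecreasing.*

*All these networks reach consensus if and only if*

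$$ma<\gamma\Big(b+\frac{\delta}{\lambda_n}\Big).\tag{11}$$

*Proof.* Let $\alpha=a/(b+\delta/\lambda_n)$. In Assumption 3 take $\delta_i=\delta$, $r_i=\gamma-\alpha m$, $\beta_e=-\delta/\lambda_n$ and $c_e=0$. Then $Q=\delta(I-\mathcal L/\lambda_n)\succeq0$, and (11) gives $R\succ0$. Theorem 1 applies.

If (11) fails, the Routh–Hurwitz criterion shows that

$$ms^3+\gamma s^2+(\delta+b\lambda_n)s+a\lambda_n$$

has a root with $\operatorname{Re}s\ge0$. Let $q$ be a real eigenvector of $\mathcal L$ for $\lambda_n$. For some $d$, the function $x=\operatorname{Re}(e^{st})q$ solves the linear network that attains all the bounds. Its relative positions do not tend to zero. ∎

### B. Nonuniform gains

We now give each agent its own damping-to-mass ratio and each edge its own integral-to-proportional ratio.

**Theorem 4.** *Fix the graph and numbers $\rho_i,\tau_e>0$. Consider all networks satisfying Assumptions 1 and 2 in which*

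- *$f_i(x,v)-\rho_i'P_i(v)$ is monotone for some $\rho_i'>\rho_i$;*
- *$b_e(y,w)$ and $\tau_eb_e(y,w)-a_e(y)$ are monotone.*

*All these networks reach consensus if and only if $\max_e\tau_e\le\min_i\rho_i$.*

*Proof.* If the inequality holds, apply Theorem 1 with $\alpha=\min_i\rho_i$, $r_i=(\rho_i'-\alpha)\underline m$ and $\delta_i=\beta_e=c_e=0$.

Conversely, suppose that $\rho_i<\rho<\tau_e$ for some $i$ and $e$. Let $\mathcal S$ be the vertex set of a shortest path from $i$ to the endpoints of $e$. It contains exactly one of them. We build a linear network with masses $m_j$, damping coefficients $\gamma_j$ and constant PI gains:

- Agent $i$ has $m_i=1$ and $\gamma_i=\rho$.
- Every other agent has mass $\varepsilon^2$. Its damping is $\varepsilon$ in $\mathcal S$ and $1/\varepsilon$ outside $\mathcal S$.
- Edge $e$ has proportional gain $1$ and integral gain $\tau_e$.
- Every other edge has integral gain $\varepsilon^2$. Its proportional gain is $1/\varepsilon$ if both ends lie in $\mathcal S$, and $\varepsilon$ otherwise.

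For small $\varepsilon$ this network belongs to the class. Its differentiated equation has the characteristic matrix

$$N_\varepsilon(s)=\varepsilon^{-1}\big(s\mathcal L_{\mathcal S}+s^2I_{\mathcal S^c}\big)+(s^3+\rho s^2)q_iq_i^T+(s+\tau_e)q_eq_e^T+O(\varepsilon).$$

Here $\mathcal L_{\mathcal S}$ is the Laplacian of the subgraph induced by $\mathcal S$, and $I_{\mathcal S^c}$ projects onto the other coordinates. The vector $q_i$ is the $i$th unit vector, and $q_e$ is the $e$th column of $\mathcal B$.

The matrices $\mathcal L_{\mathcal S}$ and $I_{\mathcal S^c}$ commute, and their common kernel is spanned by the indicator of $\mathcal S$. Choose a common orthonormal eigenbasis starting with a multiple of this vector, and multiply the other $n-1$ rows by $\varepsilon$. This shows that, locally uniformly in $s$,

$$\varepsilon^{n-1}\det N_\varepsilon(s)\to\kappa s^\ell\,(s^3+\rho s^2+s+\tau_e)$$

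for some $\kappa>0$ and integer $\ell\ge0$. Since $\rho<\tau_e$, the cubic has a root with positive real part. By Rouché's theorem, so does $\det N_\varepsilon$ for small $\varepsilon$.

At such a root $s$, take a complex null vector $q\neq0$. It is not constant, because $N_\varepsilon(s)\mathbf 1$ has entries $s^2(m_js+\gamma_j)\ne0$. Scale it so that two entries differ by $1$. Then $x=\operatorname{Re}(e^{st}q)$ is a solution for some $d$, and it does not approach agreement. ∎

**Remark 4.** It is not enough to check $a<b\gamma$ at the two ends of each edge. On a path with three vertices, the choice $\rho=(1,3,3)$, $\tau=(\frac12,2)$ passes every such test, yet the class contains an unstable network.

### C. A given damping law

The next condition is exact for each individual network, and not only for a class.

**Theorem 5.** *Let $m_i=1$, $f_i=f(v)$, $b_e=by$ and $a_e=ay$, where $a,b>0$ and $f\in C^1$ is strictly increasing. The network reaches consensus if and only if $bf(v)-av$ is strictly increasing.*

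*Proof.* Put $\alpha=a/b$ and $\mu(v)=f(v)-\alpha v$. If $\mu$ is strictly increasing, Theorem 1 applies with all four slope parameters equal to zero.

Suppose next that $\mu$ is constant near some $v_0$. Let $\mathcal Lq=\lambda_nq$ with $q\neq 0$, and $\omega^2=b\lambda_n$. For small $\varepsilon$ and a suitable $d$, the function $x=v_0t\mathbf 1+\varepsilon\sin(\omega t)q$ is a solution. So consensus fails.

In the remaining case $f'<\alpha$ on an interval. That interval contains a point $v_0$ with $f'(v_0)>0$. Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. For disturbances with mean $f(v_0)$, the variables $\hat x=\Pi x$ and $\hat z=z-\Pi d$ satisfy

$$\dot{\hat x}=\Pi v,\qquad\dot v=f(v_0)\mathbf 1-f(v)-b\mathcal L\hat x-\hat z,\qquad\dot{\hat z}=a\mathcal L\hat x.$$

Every initial state in $\mathbf 1^\perp\times\mathbb R^n\times\mathbf 1^\perp$ occurs for some such $d$.

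Assume that consensus is reached, with $v\to\bar v\mathbf 1$. Integrating the middle equation over $[t,t+1]$ gives $\hat z\to(f(v_0)-f(\bar v))\mathbf 1$. Since $\hat z\perp\mathbf 1$, we get $\bar v=v_0$ and $\hat z\to0$. So the equilibrium $(0,v_0\mathbf 1,0)$ attracts every state.

Its eigenvalues are $-f'(v_0)$ and the roots of $s^3+f'(v_0)s^2+b\lambda s+a\lambda$, where $\lambda$ runs through the positive eigenvalues of $\mathcal L$. Since $0<f'(v_0)<a/b$, none lies on the imaginary axis and some have positive real part. By the stable manifold theorem, the points attracted to such an equilibrium of a $C^1$ system lie in countably many submanifolds of lower dimension [13, §2.7]. This is a contradiction. ∎

### D. Agents with nonaffine input

In (5) the coupling enters additively. For a single plant, [9, Theorem 2.3] needs no such structure. It is therefore natural to try (1) on agents

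$$\dot v_i=\phi_i(x_i,v_i,u_i),\qquad\partial_x\phi_i\le0,\quad\partial_v\phi_i\le0,\quad\partial_u\phi_i\ge1.\tag{12}$$

If $a<b\gamma$, all linear networks of this form reach consensus, by Theorem 3 with $m_i=1/\partial_u\phi_i$. The nonlinear ones do not.

**Theorem 6.** *There is an absolute constant $K$ with the following property. Let $a,b,\gamma>0$, $\delta\ge0$ and an integer $k\ge1$ satisfy*

$$kb\ge K\max\{\gamma^2,\ \delta,\ a^2/b^2\}.$$

*Then there are $C^\infty$ agents (12) on the complete graph with $2k$ vertices for which the closed loop with (1) has a periodic solution, on which $x_1-x_{2k}$ is a nonzero sinusoid.*

*Proof.* We prescribe a motion whose common and relative parts are in $1{:}2$ resonance, a classical source of instability [14], and fit the agents to it. Put

$$\omega^2=\frac{4kb}{3},\qquad\varepsilon_1=\frac{a}{2b\omega},\qquad\varepsilon_2=\frac\gamma\omega,\qquad S=\sin\omega t,\qquad Y=\sin2\omega t.$$

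Then $\varepsilon_1^2$, $\varepsilon_2^2$ and $\delta/\omega^2$ are at most $1/K$. Let the first $k$ agents follow $x_+$ and the others $x_-$, where

$$x_\pm=S-\varepsilon_2SY\pm\big(Y+\varepsilon_1(1-2S^2)\big).$$

Since $1-2S^2=\cos2\omega t$, the difference $x_+-x_-$ is a nonzero sinusoid. Direct integration gives

$$u_\pm+\gamma\dot x_\pm+\delta\big(x_\pm-x_\pm(0)\big)=\omega^2J_\pm,\qquad J_\pm=\mp\tfrac32\big((1+\varepsilon_1^2)Y+\varepsilon_1\big).\tag{13}$$

Using $2SY=\cos\omega t-\cos3\omega t$ and $\frac d{dt}(SY)=\omega(4S-6S^3)$, we also find

$$\ddot x_\pm+4\gamma\dot x_\pm+\omega^2x_\pm-2\omega^2J_\pm=\omega^2D_\pm(S,Y),\tag{14}$$

where

$$D_\pm=8\varepsilon_2SY-8\varepsilon_2^2(2S-3S^3)\pm\big(6\varepsilon_1S^2+8\varepsilon_2(1-2S^2)+\varepsilon_1(3\varepsilon_1-8\varepsilon_2)Y\big).$$

Now regard $S$ and $Y$ as independent variables, and let $H_\pm(S,Y)=(x_\pm,J_\pm)$. At $\varepsilon_1=\varepsilon_2=0$ this is the invertible linear map $H^0_\pm=(S\pm Y,\mp\frac32Y)$.

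Multiply $H_\pm-H_\pm^0$ and $D_\pm$ by a fixed smooth, compactly supported function equal to one on $[-1,1]^2$. This changes nothing along the motion, and both now tend to zero in $C^1(\mathbb R^2)$ as $K\to\infty$. For large $K$, the modified $H_\pm$ is therefore a diffeomorphism of the plane, and $g_\pm=D_\pm\circ H_\pm^{-1}$ satisfies $\|\nabla g_\pm\|\le\frac12$. Define

$$\phi_\pm(x,v,u)=\omega^2\big(2J-x+g_\pm(x,J)\big)-4\gamma v,\qquad J=\frac{u+\gamma v+\delta(x-x_\pm(0))}{\omega^2}.$$

By (13) and (14), the prescribed motion solves the closed loop. Finally, for $K\ge5$,

$$\tfrac32\le\partial_u\phi_\pm\le\tfrac52,\qquad\partial_v\phi_\pm=\gamma(\partial_u\phi_\pm-4)<0,\qquad\partial_x\phi_\pm\le\tfrac52\delta-\tfrac12\omega^2\le0.$$

Thus (12) holds. ∎

**Remark 5.** For $k=1$ and $b\ge K\max\{\gamma^2,\delta\}$, every integral gain $a\in(0,b\gamma)$ fails for some pair of agents. Taking $k$ large shows that no gains in (1) work for the class (12) on all graphs. This obstruction differs from [9, Proposition 2.8], which allows unrestricted skew-symmetric parts in the plant Jacobians. Here those Jacobians are diagonal.

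## VI. Motivating applications revisited

Let $\varphi$ in (3) be continuous and odd, positive on $(0,\infty)$, with $\int_0^\infty\varphi=\infty$. It need not be monotone. With $\alpha=a/b$ we have $b_e-a_e/\alpha=0$.

### A. Mobile robots with friction

Suppose that $a/b\le\min_i\gamma_i/m_i$. Then (2) satisfies Assumption 3 with $Q=R=0$ and $\mu(v)=(\min_ik_i)\,v|v|$. The robots therefore reach consensus on every connected graph.

Their velocities tend to zero if $|\sum_id_i|\le\sum_i\kappa_i$. Otherwise they tend to the solution of

$$\sum_i\big(\gamma_iv^*+k_iv^*|v^*|+\kappa_i\operatorname{sgn}v^*\big)=\sum_id_i.$$

For identical unit-mass robots with linear sensors and no dry friction, Theorem 5 gives the exact condition $a\le b\gamma$. Drag thus secures the endpoint of the linear range, but no amount of drag extends the range further.

### B. Power-controlled satellites

In (4) we have $f_i=\gamma P_i$, so $f_i-\alpha P_i$ has slopes at least $(0,(\gamma-\alpha)c)$ when $a<b\gamma$. By Theorem 1, the satellites then reach consensus. With $\bar d=\frac1n\sum_id_i$, their final velocity is

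$$v^*=\operatorname{sgn}(\bar d)\Big(\sqrt{c^2+2|\bar d|/\gamma}-c\Big).$$

## VII. Conclusions

The linear bound on the distributed integral gain remains valid, and exact, for heterogeneous networks with monotone forces. This includes discontinuous friction and formations that drift forever. The bound fails for general nonaffine inputs, although it holds for such inputs in a single loop.

We have not obtained convergence rates or treated directed graphs. When the derivative gains $c_e$ have a positive lower bound, Theorem 1 gives a sufficient condition whose necessity we do not claim.

## Appendix

*Proof of Lemma 2.* We split $g$ into signals with values in $\{0,1\}$ and give an explicit storage function for each. Write $w=\dot y$.

*Reduction to one level.* Choose $K$ larger than $\sup|g|$ and $|\eta(0)|$. For $\lambda\in(-K,K)$, let $u_\lambda(t)$ be the indicator of $g(t)>\lambda$. Let $\dot\theta_\lambda=\alpha(u_\lambda-\theta_\lambda)$, where $\theta_\lambda(0)$ is the indicator of $\eta(0)>\lambda$. Then $0\le\theta_\lambda\le1$, and linearity gives

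$$g-\eta=\int_{-K}^K(u_\lambda-\theta_\lambda)\,d\lambda.$$

By Fubini's theorem it suffices to fix $\lambda$, drop the subscript, and prove that $\int_0^Tw(u-\theta)\,dt\ge0$.

*The switching curve.* Take $N>\max|w|$. Let $\sigma(s)$ be $\inf\{w':G(s,w')>\lambda\}$, truncated to $[-N,N]$. Then $\sigma$ is nonincreasing, and at each time

$$\begin{aligned}w<\sigma(s)\text{ for some }s>y&\ \Longrightarrow\ u=0,\\ w>\sigma(s)\text{ for some }s<y&\ \Longrightarrow\ u=1.\end{aligned}\tag{15}$$

Indeed, take $w'$ strictly between $w$ and $\sigma(s)$. In the first case $G^+(y,w)\le G(s,w')\le\lambda$. In the second, $G^-(y,w)\ge G(s,w')>\lambda$.

*The storage function.* Let $s_0=\sup\{\sigma>0\}$ and $s_1=\inf\{\sigma<0\}$, so that $-\infty\le s_0\le s_1\le\infty$. Put $\psi=0$ on $[s_0,s_1]$. Elsewhere let $h=0$ if $s<s_0$ and $h=1$ if $s>s_1$, and define, with oriented integrals,

$$\psi(s)=\int_s^{s_h}\exp\Big(-\alpha\int_s^\zeta\frac{d\rho}{\sigma(\rho)}\Big)\,d\zeta.$$

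Between $s$ and $s_h$, the function $\sigma$ keeps its sign and $|\sigma|\le|\sigma(s)|$. So the exponential is at most $e^{-\alpha|\zeta-s|/|\sigma(s)|}$. Hence $\psi(s)$ has the sign of $\sigma(s)$, and

$$|\psi(s)|\le\min\{|\sigma(s)|/\alpha,\ |s-s_h|\}.$$

Outside $[s_0,s_1]$ we thus have $\kappa:=\alpha\psi/\sigma\in[0,1]$. There $\psi$ is locally Lipschitz, and $\psi'=\kappa-1$ at the continuity points of $\sigma$. Since $\psi$ is also continuous at $s_0$ and $s_1$ when these are finite, it is $1$-Lipschitz on $\mathbb R$. Define

$$\Sigma(t)=\max\{\psi(y),0\}\,\theta+\max\{-\psi(y),0\}\,(1-\theta).$$

This function is nonnegative and absolutely continuous. If $y(0)<s_0$, then $G(y(0),0)\le\lambda$ and $\theta(0)=0$. If $y(0)>s_1$, then $\theta(0)=1$. Hence $\Sigma(0)=0$, and it remains to prove that

$$\dot\Sigma\le w(u-\theta)\quad\text{almost everywhere}.\tag{16}$$

*The dissipation inequality.* Let $\mathcal D$ be the countable set consisting of $s_0$, $s_1$ and the discontinuities of $\sigma$. For each $s$, the times with $y=s$ and $w\ne0$ are isolated. So we may discard the times with $y\in\mathcal D$ and $w\ne0$, as well as those at which the equation for $\theta$ fails.

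If $w=0$, the Lipschitz property of $\psi$ gives $\dot\Sigma=\alpha\psi(y)(u-\theta)$. By (15), $u=0$ when $y<s_0$ and $u=1$ when $y>s_1$. So $\dot\Sigma\le0$, which is (16).

If $w\ne0$, then $\sigma$ is continuous at $y$. By (15), $u=1$ for $w>\sigma(y)$ and $u=0$ for $w<\sigma(y)$. In particular,

$$(w-\sigma(y))(u-\theta)\ge0.$$

For $s_0<y<s_1$ this is (16), because $\sigma(y)=0$ and $\dot\Sigma=0$. Otherwise $\Sigma=\psi(y)(\theta-h)$ near the time considered, so

$$\dot\Sigma=(\kappa-1)\,w\,(\theta-h)+\kappa\sigma\,(u-\theta).$$

Rearranging,

$$w(u-\theta)-\dot\Sigma=\kappa\,(w-\sigma)(u-\theta)+(1-\kappa)\,w\,(u-h).$$

The first term is nonnegative. So is the second: $h=0$ and $u=1$ force $w\ge\sigma>0$, while $h=1$ and $u=0$ force $w\le\sigma<0$. This proves (16) and the lemma. ∎
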